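\documentclass{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title{Improving the Upper Bound for Perfect Hashing\\ via Positive Semidefinite Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A perfect $k$-hash code is a set of words over $k$ letters in which any $k$ words are pairwise different at some common coordinate.
Fredman and Koml\'os showed in 1984 that its rate is asymptotically at most $\alpha_k=k!/k^{k-1}$ bits.
Their bound follows by sampling codewords independently, and the later improvements sample them from subcodes.
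Starting from Liu's conditionally i.i.d.\ coupling for the union-closed sets conjecture, we instead couple two of the codewords through a positive semidefinite joint distribution with uniform marginals.
We prove that the Fredman--Koml\'os bound can then be multiplied by the normalized distance in the first linear programming bound, with no assumption on the letter frequencies of the code.
This improves the best upper bound known to us for every $k\ge4$.
For $k=4$ the bound drops from $6/19\approx0.31579$ to $0.28455$, and for $k=5$ from $0.16894$ to $0.16412$.
For $k\ge9$ the relative gain over $\alpha_k$ is at least $\sqrt{2\alpha_k}/k$, whereas the earlier gains were at most $k\alpha_k/4$.
The proof is analytic, and it also applies to alphabets with more than $k$ letters.
\end{abstract}

\section{Introduction}

Let $b\ge k$ be integers and write $[b]:=\{1,\dots,b\}$.
A set $\mathcal{C}\subseteq[b]^n$ is a \emph{$(b,k)$-hash code} if for any $k$ distinct words of $\mathcal{C}$ there is a coordinate at which their letters are pairwise distinct.
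The perfect hashing problem asks for
\begin{align}
R_{b,k}:=\limsup_{n\to\infty}\frac1n\log\max|\mathcal{C}|,
\end{align}
where the maximum is over $(b,k)$-hash codes of length $n$, and logarithms are to base 2.
The central case is $R_k:=R_{k,k}$, which is also a zero-error list-decoding capacity \cite{elias}.
Its value is not known for any $k\ge3$.
Fredman and Koml\'os \cite{fk} proved that
\begin{align}
\frac1{k-1}\log\frac1{1-k!/k^k}\le R_k\le\alpha_k:=\frac{k!}{k^{k-1}}.
\label{e_fk}
\end{align}
See \cite{xy}\cite{ls} for improvements of the lower bound.
We are concerned with the upper bound, whose basis is the following form of Hansel's lemma \cite{hansel}, due to K\"orner and Marton \cite{km}.
We include a probabilistic proof in the manner of \cite{nilli}.

\begin{prop}\label{prop_hansel}
Let $\mathcal{C}$ be a $(b,k)$-hash code with $|\mathcal{C}|\ge k$, and let $x^1,\dots,x^j\in\mathcal{C}$ be distinct, where $j\le k-2$.
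Let $\ell(z)$ be the number of coordinates at which $x^1,\dots,x^j,z$ have pairwise distinct letters.
If $Z$ is uniform on $\mathcal{C}$, then
\begin{align}
\log\frac{|\mathcal{C}|}{k-1}\le\mathbb{E}[\ell(Z)]\log\frac{b-j}{k-j-1}.
\label{e_hansel}
\end{align}
\end{prop}
\begin{proof}
At each coordinate where $x^1,\dots,x^j$ are pairwise distinct, independently select $k-j-1$ of the $b-j$ unused letters uniformly at random, and forbid the other unused letters.
A codeword $z$ contains no forbidden letter with probability $\theta^{\ell(z)}$, where $\theta:=\frac{k-j-1}{b-j}$.
The words $x^1,\dots,x^j$ always have this property.
If $k-j$ further codewords had it, then no coordinate would separate these $k$ words.
Hence $\sum_{z\in\mathcal{C}}\theta^{\ell(z)}\le k-1$, and Jensen's inequality gives \eqref{e_hansel}.
\end{proof}

By Maclaurin's inequality, $d$ i.i.d.\ letters from $[b]$ are pairwise distinct with probability at most
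\begin{align}
p_{b,d}:=\frac{b(b-1)\cdots(b-d+1)}{b^d}.
\end{align}
Choosing $x^1,\dots,x^j$ independently and uniformly from $\mathcal{C}$ therefore gives the K\"orner--Marton bound
\begin{align}
R_{b,k}\le K_j:=p_{b,j+1}\log\frac{b-j}{k-j-1}.
\label{e_km}
\end{align}
For $b=k$ and $j=k-2$ this is the upper bound in \eqref{e_fk}.

To do better, one would like $x^1,\dots,x^j$ to agree more often than independent codewords do.
Any bound on the minimum distance of a code supplies two close codewords.
The difficulty is that their letters need not follow the letter frequencies of the code, so that $\mathbb{E}[\ell(Z)]$ need not fall in proportion to their distance.
Arikan \cite{arikan} controlled this effect well enough to obtain $R_4\le0.3512$.
Dalai, Guruswami and Radhakrishnan \cite{dgr} obtained $R_4\le6/19$ by sampling the two codewords from a subcode with a common prefix.
Subcodes were then used by Guruswami and Riazanov \cite{gr} to show that $R_k<\alpha_k$ for all $k\ge5$, and by Costa and Dalai \cite{cd} to give explicit and stronger bounds.
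The best bounds we know for $5\le k\le8$ are those of Della Fiore, Costa and Dalai \cite{dcd}, listed in Table~\ref{tab}.
None of these bounds is smaller than
\begin{align}
\beta_k:=\left(\frac1{\alpha_k}+\frac1{\log\frac{k}{k-3}}\right)^{-1}\ge\alpha_k\left(1-\frac{k\alpha_k}{4}\right),
\label{e_beta}
\end{align}
which is what the subcode method gives when all letter frequencies are uniform.
For $k=4$ and $k=6$ that limit has been reached.

A similar situation arose for the union-closed sets conjecture.
Gilmer's argument \cite{gilmer} uses two independent uniform members of a set family.
An arbitrary coupling of the two is hard to control, and Liu \cite{liu} proposed making them i.i.d.\ conditionally on an auxiliary random variable.
The marginals remain uniform, and the induced joint distributions are positive semidefinite, which excludes the worst symmetric coupling.

{\bf Contribution.}
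We bring Liu's idea to perfect hashing.
The two features above, uniform marginals and positive semidefiniteness, turn out to be what is needed to handle arbitrary letter frequencies.
Both survive when the auxiliary random variable is replaced by a positive semidefinite matrix, and this larger class gives stronger correlation (Section~\ref{sec_coupling}).
We use it to prove that, for all $k\ge4$ and $0<\gamma<1-1/k$,
\begin{align}
R_k\le\max\left\{\gamma\log\frac{k-1}{\gamma}+(1-\gamma)\log\frac1{1-\gamma},\ \
\alpha_k\left(\sqrt{1-\gamma}-\sqrt{\frac{\gamma}{k-1}}\right)^2\right\},
\label{e_intro}
\end{align}
together with the corresponding improvement of \eqref{e_km} for all $b\ge k$ and $j\ge2$ (Section~\ref{sec_proof}).
The bound \eqref{e_intro} improves on all the bounds above for every $k\ge4$, and it is below the limit $\beta_k$ for every $k\ge4$ except $k=7$ (Section~\ref{sec_numerical}).
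It does not determine $R_k$.

The matrix coupling is known in quantum information theory as the pretty good measurement \cite{hw}.
Applied to the Hamming distance alone, our argument reproduces the first linear programming bound \cite{mrrw}\cite{aaltonen}.
Classical-quantum channels were connected to zero-error bounds by Dalai \cite{dalai}.
We also recall, from memory only, recent work of Alrabiah and Guruswami deriving rate bounds for binary codes from the pretty good measurement.
No novelty is claimed for that mechanism.
The main new ingredient is Lemma~\ref{lem_letter}, which adapts the coupling to the letter frequencies and shows that no frequencies are worse for hashing than the uniform ones.

\section{Positive Semidefinite Coupling}\label{sec_coupling}

Fix a code $\mathcal{C}\subseteq[b]^n$.
Let $f_i$ be the distribution of the $i$-th letter of a uniform codeword.
By a \emph{coupling} we mean a pair $(X,Y)$ in which each of $X$ and $Y$ is uniform on $\mathcal{C}$, and we write $Q_i$ for the joint distribution of $(X_i,Y_i)$, viewed as a matrix.
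All matrices are real.
We write $\langle A,B\rangle:=\Tr(A^{\top}B)$ and $\|A\|_F^2:=\langle A,A\rangle$, and $A\succeq B$ means that $A-B$ is positive semidefinite.

We first state what a coupling has to achieve.
Fix $2\le j\le k-2$ and put $d:=j+1$.
For a distribution $f$ on $[b]$, define the $b\times b$ matrix
\begin{align}
\kappa_f(a,c):=\mathbb{P}[a,c,W_1,\dots,W_{d-2}\textrm{ are pairwise distinct}],
\label{e_kappa}
\end{align}
where $W_1,\dots,W_{d-2}$ are i.i.d.\ with distribution $f$.

\begin{prop}\label{prop_reduce}
If $\mathcal{C}$ is a $(b,k)$-hash code with $|\mathcal{C}|\ge k$, then every coupling satisfies
\begin{align}
\left(1-\mathbb{P}[X=Y]-\frac{j^2}{|\mathcal{C}|}\right)\log\frac{|\mathcal{C}|}{k-1}
\le\log\frac{b-j}{k-j-1}\sum_{i=1}^n\langle\kappa_{f_i},Q_i\rangle.
\label{e_reduce}
\end{align}
\end{prop}
\begin{proof}
Take $(x^1,x^2)=(X,Y)$.
Let $x^3,\dots,x^j,Z$ be uniform on $\mathcal{C}$, independent of each other and of $(X,Y)$.
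The words $x^1,\dots,x^j$ are distinct with probability at least the first factor in \eqref{e_reduce}.
On that event we use \eqref{e_hansel}, and otherwise we use $\ell\ge0$.
The overall expectation of $\ell(Z)$ is the sum in \eqref{e_reduce}.
\end{proof}

Thus we need to correlate the letters of $X$ and $Y$ while keeping $\mathbb{P}[X=Y]$ small.

\begin{defn}\label{def_protocol}
A \emph{protocol} assigns to each coordinate $i$ a finite-dimensional Euclidean space $V_i$, and to each letter $a$ with $f_i(a)>0$ a positive semidefinite matrix $S_{i,a}$ on $V_i$ of trace 1, such that $\rho_i:=\sum_af_i(a)S_{i,a}$ is invertible.
Put
\begin{align}
S_x:=S_{1,x_1}\otimes\dots\otimes S_{n,x_n},\qquad\rho:=\frac1{|\mathcal{C}|}\sum_{x\in\mathcal{C}}S_x.
\end{align}
The \emph{induced coupling} has the distribution
\begin{align}
Q(x,y):=\frac1{|\mathcal{C}|^2}\Tr\big(\rho^{-1/2}S_x\rho^{-1/2}S_y\big),\qquad x,y\in\mathcal{C},
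\label{e_Q}
\end{align}
where negative powers of $\rho$ are taken on its range.
\end{defn}

The expression \eqref{e_Q} is symmetric in $x$ and $y$.
It is nonnegative because it is the trace of a product of two positive semidefinite matrices.
The range of $S_x$ lies in that of $\rho$, so $\sum_yQ(x,y)=\Tr(S_x)/|\mathcal{C}|=1/|\mathcal{C}|$.
Hence $Q$ is indeed a coupling.

\begin{example}
Let $S_{i,a}=\diag(W_i(\cdot|a))$ for channels $W_i$, and let $U$ be the output of the product channel with input $X$.
Then \eqref{e_Q} becomes
\begin{align}
Q(x,y)=\sum_uP_U(u)P_{X|U}(x|u)P_{X|U}(y|u).
\end{align}
So diagonal protocols induce conditionally i.i.d.\ couplings, as in \cite{liu}.
If $U$ is a prefix of $X$, the two words are drawn from a common-prefix subcode, as in \cite{dgr}.
\end{example}

\begin{example}\label{ex_rank1}
Let $F_i$ be the support of $f_i$, and let $G_i$ be a positive definite matrix on $V_i=\mathbb{R}^{F_i}$ whose diagonal is $f_i$.
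Let $\psi_{i,a}$ be the $a$-th column of $G_i^{1/2}$ divided by $\sqrt{f_i(a)}$.
This is a unit vector, and $S_{i,a}:=\psi_{i,a}\psi_{i,a}^{\top}$ defines a protocol with $\rho_i=G_i$.
These are the protocols that we will use.
\end{example}

The distribution $Q_i$ depends on the whole code.
We compare it with the matrix obtained by running the protocol on coordinate $i$ alone, namely
\begin{align}
Q_i^0(a,c):=f_i(a)f_i(c)\Tr\big(\rho_i^{-1/2}S_{i,a}\rho_i^{-1/2}S_{i,c}\big).
\end{align}
In Example~\ref{ex_rank1}, $Q_i^0$ is the entrywise square of $G_i^{1/2}$.
The next lemma is an instance of a standard data processing inequality (see \cite{lieb}\cite{pw}), which we prove for completeness.

\begin{lem}\label{lem_dom}
Every protocol satisfies $Q_i\succeq Q_i^0$ for all $i$, as matrices indexed by the support of $f_i$.
\end{lem}
\begin{proof}
For a matrix $A$ on $V_i$, let $\hat A$ act as $A$ on $V_i$ and as the identity on the other tensor factors.
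Then $\Tr(S_x\hat A)=\Tr(S_{i,x_i}A)$, and so $\Tr(\rho\hat A)=\Tr(\rho_iA)$.
Consider the symmetric bilinear form
\begin{align}
T(A,B):=\Tr\big(\hat A^{\top}\rho^{1/2}\hat B\rho^{1/2}\big)=\langle\rho^{1/2}\hat A,\hat B\rho^{1/2}\rangle.
\end{align}
We first show that
\begin{align}
T(A,A)\le\Tr\big(A^{\top}\rho_i^{1/2}A\rho_i^{1/2}\big).
\label{e_T}
\end{align}
Work in an orthonormal eigenbasis of $\rho_i$, with eigenvalues $\lambda_s>0$.
The Cauchy--Schwarz inequality gives
\begin{align}
T(A,B)^2\le\Tr(\rho_iAA^{\top})\Tr(\rho_iB^{\top}B)=\Big(\sum_{s,t}\lambda_sA_{st}^2\Big)\Big(\sum_{s,t}\lambda_tB_{st}^2\Big).
\end{align}
View $T$ as a matrix indexed by pairs $(s,t)$, and let $D_1$ and $D_2$ be the diagonal matrices with entries $\lambda_s$ and $\lambda_t$ respectively.
The last display says that $D_1^{-1/2}TD_2^{-1/2}$ has operator norm at most 1.
Conjugating it by $D_1^{1/4}D_2^{-1/4}$ gives the symmetric matrix $(D_1D_2)^{-1/4}T(D_1D_2)^{-1/4}$, whose eigenvalues are therefore at most 1.
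Hence $T\preceq(D_1D_2)^{1/2}$, which is \eqref{e_T}.

Now let $v$ be a real function on the letters, and put
\begin{align}
\Delta:=\frac1{|\mathcal{C}|}\sum_{x\in\mathcal{C}}v(x_i)S_x,\qquad
\Delta_i:=\sum_af_i(a)v(a)S_{i,a},\qquad
A:=\rho_i^{-1/2}\Delta_i\rho_i^{-1/2}.
\end{align}
Write $m:=v^{\top}Q_i^0v$.
From the definitions,
\begin{align}
v^{\top}Q_iv=\|\rho^{-1/4}\Delta\rho^{-1/4}\|_F^2,\qquad
m=\Tr(\Delta_iA)=\Tr\big(A^{\top}\rho_i^{1/2}A\rho_i^{1/2}\big)\ge0.
\end{align}
Since the range of $\Delta$ lies in that of $\rho$, Cauchy--Schwarz and \eqref{e_T} give
\begin{align}
m=\Tr(\Delta\hat A)=\langle\rho^{-1/4}\Delta\rho^{-1/4},\rho^{1/4}\hat A\rho^{1/4}\rangle
\le\sqrt{v^{\top}Q_iv}\,\sqrt{T(A,A)}\le\sqrt{v^{\top}Q_iv}\,\sqrt m.
\end{align}
Thus $m\le v^{\top}Q_iv$.
\end{proof}

To bound $\mathbb{P}[X=Y]$ we use the usual argument for the strong converse of a classical-quantum channel \cite{winter}.

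\begin{lem}\label{lem_diag}
For every protocol and every orthogonal projection $\Pi$ on $V_1\otimes\dots\otimes V_n$,
\begin{align}
\mathbb{P}[X=Y]\le\frac{2\rank\Pi}{|\mathcal{C}|}+2\,\mathbb{E}\big[\Tr((I-\Pi)S_X)\big].
\end{align}
\end{lem}
\begin{proof}
The matrices $M_x:=\rho^{-1/2}S_x\rho^{-1/2}/|\mathcal{C}|$ are positive semidefinite, and $\sum_xM_x\preceq I$.
Also $S_x\preceq I$.
Splitting $I=\Pi+(I-\Pi)$, we obtain
\begin{align}
\|M_x^{1/2}S_x^{1/2}\|_F\le\|M_x^{1/2}\Pi\|_F+\|(I-\Pi)S_x^{1/2}\|_F.
\end{align}
Squaring gives $\Tr(M_xS_x)\le2\Tr(M_x\Pi)+2\Tr((I-\Pi)S_x)$.
It remains to average over $x$, since $\mathbb{P}[X=Y]=|\mathcal{C}|^{-1}\sum_x\Tr(M_xS_x)$.
\end{proof}

\section{Analytic Proof of the Improved Bound}\label{sec_proof}

For $0<\gamma<1-1/b$ define
\begin{align}
H_b(\gamma):=\gamma\log\frac{b-1}{\gamma}+(1-\gamma)\log\frac1{1-\gamma},\qquad
\Gamma_b(\gamma):=\left(\sqrt{1-\gamma}-\sqrt{\frac{\gamma}{b-1}}\right)^2.
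\end{align}
Our main result is as follows, and \eqref{e_intro} is its case $b=k$, $j=k-2$.

\begin{thm}\label{thm_main}
Let $b\ge k\ge4$, $2\le j\le k-2$ and $0<\gamma<1-1/b$, and let $K_j$ be as in \eqref{e_km}.
Then
\begin{align}
R_{b,k}\le\max\{H_b(\gamma),\ K_j\,\Gamma_b(\gamma)\}.
\end{align}
\end{thm}

If $f$ is uniform, then $\kappa_f$ is a multiple of the Hamming distance, and Lemma~\ref{lem_dom} immediately bounds the terms in \eqref{e_reduce}.
For general $f$ we rely on the classical fact that $\kappa_f$, which is a multiple of the Hessian of an elementary symmetric polynomial, has at most one positive eigenvalue.
The second part of the next lemma controls the positive direction.
We write $f_a$ for $f(a)$, and $e_m$ for the elementary symmetric polynomial of degree $m$.

\begin{lem}\label{lem_hyp}
Let $f$ be a distribution on $[b]$, let $h:=\kappa_ff$, and suppose that $P:=f^{\top}\kappa_ff>0$.
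\begin{enumerate}
\item The matrix $B:=hh^{\top}/P-\kappa_f$ is positive semidefinite.
\item If $f_a\le f_c$ then $h_a\ge h_c$. Moreover, $\frac1P\sum_af_ah_a^2\le p_{b,d}$.
\end{enumerate}
\end{lem}
\begin{proof}
For the first claim we may assume by continuity that all $f_a$ are positive.
For $v\in\mathbb{R}^b$, expanding in $t$ gives
\begin{align}
d!\,e_d(v+tf)=Pt^d+d\,(v^{\top}h)\,t^{d-1}+\binom d2(v^{\top}\kappa_fv)\,t^{d-2}+\cdots.
\label{e_poly}
\end{align}
Suppose that $t$ is not real.
Then the zeros of $y\mapsto\prod_a(y+v_a+tf_a)$ all lie strictly on one side of the real axis.
By the Gauss--Lucas theorem, so do the zeros of its derivative of order $b-d$.
The value of that derivative at $y=0$ is $(b-d)!\,e_d(v+tf)$, which is therefore nonzero.
Hence \eqref{e_poly} has only real roots, and Newton's inequality gives $(v^{\top}h)^2\ge P\,v^{\top}\kappa_fv$.
This proves the first claim.

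For the second, note that $h_a$ is $(d-1)!$ times $e_{d-1}$ evaluated at the entries of $f$ other than $f_a$.
Fix $a\ne c$, and let $e'_m$ denote $e_m$ evaluated at the entries other than $f_a$ and $f_c$.
Then $h_a=(d-1)!\,(e'_{d-1}+f_ce'_{d-2})$, so
\begin{align}
h_a-h_c=(d-1)!\,(f_c-f_a)\,e'_{d-2},\qquad
f_ah_a-f_ch_c=(d-1)!\,(f_a-f_c)\,e'_{d-1}.
\end{align}
This gives the stated monotonicity, and it shows that the sequences $(h_a)$ and $(f_ah_a)$ are oppositely ordered.
Since $\sum_af_ah_a=P$, Chebyshev's sum inequality and then Maclaurin's inequality yield
\begin{align}
\frac1P\sum_af_ah_a^2\le\frac1b\sum_ah_a=\frac{(d-1)!\,(b-d+1)}{b}\,e_{d-1}(f)
\le\frac{(d-1)!\,(b-d+1)}{b^d}\binom b{d-1}=p_{b,d}.
\end{align}
\end{proof}

We now choose the matrices in Example~\ref{ex_rank1}.
The same $\gamma$ will serve for every coordinate, whatever its letter frequencies.

\begin{lem}\label{lem_letter}
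Let $0<\gamma<1-1/b$, and let $f$ be a distribution on $[b]$ with support $F$.
There is a positive definite matrix $G$ on $\mathbb{R}^F$, with diagonal $f$ and with an eigenvalue at least $1-\gamma$, for which the following holds.
Let $Q^0$ be the entrywise square of $G^{1/2}$.
Then every symmetric distribution $Q$ on $F\times F$ with marginals $f$ and with $Q\succeq Q^0$ satisfies
\begin{align}
\langle\kappa_f,Q\rangle\le p_{b,d}\,\Gamma_b(\gamma).
\label{e_letter}
\end{align}
\end{lem}
\begin{proof}
Let $f_*:=\max_af_a$ and $u_+:=\max\{u,0\}$.
Define the continuous function
\begin{align}
\Lambda(s):=s+\sum_a(f_a-s)_+,\qquad0\le s\le f_*.
\end{align}
It satisfies $\Lambda(0)=1$, $\Lambda(f_*)=f_*$, and $\Lambda(s)\ge1-(b-1)s$.
If $f_*\ge1-\gamma$, take $s:=f_*$.
Otherwise take $s$ with $\Lambda(s)=1-\gamma$, which forces $s\ge\gamma/(b-1)$.
Put $\lambda:=\Lambda(s)$.
In both cases,
\begin{align}
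0<s\le\lambda,\qquad\lambda\ge1-\gamma,\qquad(\sqrt\lambda-\sqrt s)^2\le\Gamma_b(\gamma).
\label{e_slambda}
\end{align}

For $a\in F$ let $g_a:=\sqrt{(f_a-s)_+}$, so that $\|g\|^2=\lambda-s$.
Define
\begin{align}
D:=\diag(\min\{s,f_a\})_{a\in F},\qquad G:=D+gg^{\top}.
\end{align}
Then $G$ is positive definite with diagonal $f$, and $Dg=sg$.
If $g\ne0$, then $g$ is an eigenvector of $G$ with eigenvalue $\lambda$.
If $g=0$, then $G=\diag(f)$ has the eigenvalue $f_*=\lambda$.
Squaring verifies that
\begin{align}
G^{1/2}=D^{1/2}+\tau gg^{\top},\qquad\tau:=\frac1{\sqrt\lambda+\sqrt s}.
\end{align}
Consequently $Q^0$ is the sum of the positive semidefinite matrix $[\tau^2g_a^2g_c^2]_{a,c\in F}$ and the diagonal matrix with entries
\begin{align}
\min\{s,f_a\}+2\tau\sqrt s\,g_a^2=f_a-\xi g_a^2,\qquad
\xi:=1-2\tau\sqrt s=\frac{\sqrt\lambda-\sqrt s}{\sqrt\lambda+\sqrt s}\ge0.
\end{align}
In particular,
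\begin{align}
Q\succeq\diag(f_a-\xi g_a^2)_{a\in F}.
\label{e_Qdiag}
\end{align}

Let $h$ and $P$ be as in Lemma~\ref{lem_hyp}.
If $P=0$, then $\kappa_f$ vanishes on $F\times F$ and \eqref{e_letter} is trivial.
Otherwise let $B$ be as in that lemma, and restrict all vectors and matrices to $F$.
Since $Q$ has nonnegative entries and marginals $f$, we have $h^{\top}Qh\le\sum_af_ah_a^2$.
Since $\kappa_f$ has zero diagonal, $B_{aa}=h_a^2/P$.
Using $B\succeq0$ and \eqref{e_Qdiag}, we find
\begin{align}
\langle\kappa_f,Q\rangle=\frac{h^{\top}Qh}{P}-\langle B,Q\rangle
\le\frac1P\sum_af_ah_a^2-\frac1P\sum_ah_a^2(f_a-\xi g_a^2)
=\frac{\xi}{P}\sum_ag_a^2h_a^2.
\label{e_key}
\end{align}
The ratio $g_a^2/f_a=(1-s/f_a)_+$ is nondecreasing in $f_a$, while $h_a^2$ is nonincreasing in $f_a$.
Chebyshev's inequality with respect to the distribution $f$, followed by Lemma~\ref{lem_hyp}, therefore gives
\begin{align}
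\frac1P\sum_ag_a^2h_a^2\le\Big(\sum_ag_a^2\Big)\frac1P\sum_af_ah_a^2\le(\lambda-s)\,p_{b,d}.
\end{align}
As $\xi(\lambda-s)=(\sqrt\lambda-\sqrt s)^2$, the claim follows from \eqref{e_key} and \eqref{e_slambda}.
\end{proof}

To apply Lemma~\ref{lem_diag}, we need a sum over the coordinates of a uniform codeword to be concentrated.
This can be arranged by passing to a subcode, using a potential argument in the spirit of correlation rounding \cite{rt}.

\begin{lem}\label{lem_reg}
Every nonempty $\mathcal{C}_0\subseteq[b]^n$ has a subset $\mathcal{C}$ with $|\mathcal{C}|\ge2^{-\sqrt n}|\mathcal{C}_0|$ and the following property.
If $X$ is uniform on $\mathcal{C}$, then for all $\eta>0$ and all functions $\phi_1,\dots,\phi_n\colon[b]\to[0,1]$,
\begin{align}
\mathbb{P}\Big[\sum_i\phi_i(X_i)\ge\sum_i\mathbb{E}[\phi_i(X_i)]+\eta n\Big]\le\frac{b}{\eta^2\sqrt n}.
\label{e_reg}
\end{align}
\end{lem}
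\begin{proof}
Choose a nonempty $\mathcal{C}\subseteq\mathcal{C}_0$ that maximizes $\log|\mathcal{C}|+n^{-1/2}\sum_i\|f_i\|^2$, where $f_i$ are the letter frequencies of $\mathcal{C}$ and the norm is Euclidean.
The second term lies in $[0,\sqrt n]$, so comparison with $\mathcal{C}_0$ gives the bound on $|\mathcal{C}|$.

Let $p$ be the probability in \eqref{e_reg}.
Clearly $p<1$, and we may assume $p>0$.
Let $f_i^+$ and $f_i^-$ be the letter frequencies of the codewords inside and outside the event, so that $f_i=pf_i^++(1-p)f_i^-$.
Compare $\mathcal{C}$ with these two subsets, and average the two inequalities with weights $p$ and $1-p$.
This gives
\begin{align}
\frac1{\sqrt n}\sum_i\big(p\|f_i^+-f_i\|^2+(1-p)\|f_i^--f_i\|^2\big)\le p\log\frac1p+(1-p)\log\frac1{1-p}\le1.
\end{align}
On the other hand, by Cauchy--Schwarz,
\begin{align}
\eta^2n^2\le\Big(\sum_{i,a}\phi_i(a)\big(f_i^+(a)-f_i(a)\big)\Big)^2\le bn\sum_i\|f_i^+-f_i\|^2.
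\end{align}
Together these imply $p\eta^2\sqrt n/b\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Write $R:=R_{b,k}$ and suppose that $R>H_b(\gamma)$.
Choose $\eta>0$ such that $\gamma':=\gamma+2\eta$ satisfies $\gamma'<1-1/b$ and $H_b(\gamma')<R$.
Take $(b,k)$-hash codes whose lengths $n$ tend to infinity and whose rates tend to $R$, and replace each by the subset $\mathcal{C}$ from Lemma~\ref{lem_reg}.
These subsets are hash codes, and their rates still tend to $R$.

For each coordinate $i$ of $\mathcal{C}$, let $G_i$ be the matrix that Lemma~\ref{lem_letter} provides for $f_i$.
Let $(X,Y)$ be the coupling induced by the protocol of Example~\ref{ex_rank1}.
By Lemmas~\ref{lem_dom} and~\ref{lem_letter},
\begin{align}
\sum_{i=1}^n\langle\kappa_{f_i},Q_i\rangle\le n\,p_{b,j+1}\,\Gamma_b(\gamma).
\label{e_sum}
\end{align}

Next we show that $\mathbb{P}[X=Y]\to0$.
Let $\omega_i$ be a unit eigenvector of $G_i$ with eigenvalue at least $1-\gamma$, and extend it to an orthonormal basis of $V_i$.
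Let $\Pi$ project onto the span of the product basis vectors whose $i$-th factor differs from $\omega_i$ for at most $\gamma'n$ values of $i$.
Since $\dim V_i\le b$, the standard bound on the volume of a Hamming ball gives
\begin{align}
\rank\Pi\le\sum_{m\le\gamma'n}\binom nm(b-1)^m\le2^{nH_b(\gamma')}=o(|\mathcal{C}|).
\end{align}
Put $\phi_i(a):=1-(\omega_i^{\top}\psi_{i,a})^2$ for $a\in F_i$, and $\phi_i(a):=0$ otherwise.
Then $\mathbb{E}[\phi_i(X_i)]=1-\omega_i^{\top}G_i\omega_i\le\gamma$.
Expand $\psi_{1,x_1}\otimes\dots\otimes\psi_{n,x_n}$ in the product basis.
This shows that $\Tr((I-\Pi)S_x)$ is the probability that a sum of independent Bernoulli variables with means $\phi_i(x_i)$ exceeds $\gamma'n$.
The variance of that sum is at most $n/4$, so the probability is at most $1/(4\eta^2n)$ whenever $\sum_i\phi_i(x_i)\le(\gamma+\eta)n$.
By \eqref{e_reg},
\begin{align}
\mathbb{E}\big[\Tr((I-\Pi)S_X)\big]\le\frac1{4\eta^2n}+\frac{b}{\eta^2\sqrt n}.
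\end{align}
Lemma~\ref{lem_diag} now gives $\mathbb{P}[X=Y]\to0$.

Finally, substitute \eqref{e_sum} into Proposition~\ref{prop_reduce}, divide by $n$, and let $n\to\infty$.
We obtain $R\le K_j\,\Gamma_b(\gamma)$.
\end{proof}

\begin{rem}
The number $(1-1/b)\Gamma_b(\gamma)$ is the relative distance at which the first linear programming bound for $b$-ary codes \cite{mrrw}\cite{aaltonen} has rate $H_b(\gamma)$.
For a code whose letter frequencies are all uniform, Theorem~\ref{thm_main} would thus follow by inserting a closest pair of codewords into Proposition~\ref{prop_hansel}.
The theorem shows that the same bound holds for every code.
\end{rem}

\section{Numerical Evaluation}\label{sec_numerical}

In this section $b=k$ and $j=k-2$, so that $K_j=\alpha_k$.
The function $H_k$ is increasing and $\Gamma_k$ is decreasing, so the best $\gamma$ solves $H_k(\gamma)=\alpha_k\Gamma_k(\gamma)$.
Every admissible $\gamma$ gives a valid bound, so checking the numbers below only requires evaluating two explicit functions.

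\subsection{Small Alphabets}

\begin{table}[ht]
\centering
\caption{Upper bounds on $R_k$ in bits. The last three columns are rounded up.}
\label{tab}
\begin{tabular}{c|ccc|ccc|c}
$k$ & $\alpha_k$ & previous bound & $\beta_k$ & $\gamma$ & $H_k(\gamma)$ & $\alpha_k\Gamma_k(\gamma)$ & new bound\\
\hline
4 & 0.37500 & 0.31579 \cite{dgr} & 0.31579 & 0.03660 & 0.28450 & 0.28455 & {\bf 0.28455}\\
5 & 0.19200 & 0.16894 \cite{dcd} & 0.16765 & 0.01775 & 0.16412 & 0.16410 & {\bf 0.16412}\\
6 & 0.09259 & 0.08475 \cite{dcd} & 0.08475 & 0.00788 & 0.08469 & 0.08469 & {\bf 0.08469}\\
7 & 0.04284 & 0.04090 \cite{dcd} & 0.04068 & 0.00332 & 0.04071 & 0.04071 & {\bf 0.04071}\\
8 & 0.01923 & 0.01889 \cite{dcd} & 0.01870 & 0.00135 & 0.01861 & 0.01868 & {\bf 0.01868}
\end{tabular}
\end{table}

Substituting the values of $\gamma$ in Table~\ref{tab} into Theorem~\ref{thm_main} gives the following.

\begin{cor}
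We have $R_4\le0.28455$, $R_5\le0.16412$, $R_6\le0.08469$, $R_7\le0.04071$ and $R_8\le0.01868$.
\end{cor}

The gain is substantial for $k=4$ and slight for $k=6$.

\subsection{Large Alphabets}

\begin{cor}
For every $k\ge9$,
\begin{align}
R_k\le\alpha_k\left(1-\frac{\sqrt{2\alpha_k}}{k}\right)<\beta_k.
\label{e_large}
\end{align}
\end{cor}
\begin{proof}
We have $\alpha_{k+1}/\alpha_k=(k/(k+1))^{k-1}$.
Hence both $\alpha_k$ and $k^4\alpha_k$ decrease for $k\ge9$, and $\sqrt{2\alpha_k}/k\le\sqrt{2\alpha_9}/9<0.015$.

Take $\gamma:=\alpha_k/(2k)$.
Since $\gamma\le1/k$,
\begin{align}
\Gamma_k(\gamma)\le1-2\sqrt{\frac{\gamma(1-\gamma)}{k-1}}\le1-2\sqrt{\frac\gamma k}=1-\frac{\sqrt{2\alpha_k}}{k}.
\end{align}
Stirling's inequality gives $\alpha_k\ge k\sqrt{2\pi k}\,e^{-k}$, so $e(k-1)/\gamma\le2.2\sqrt k\,e^k$.
Therefore, for $k\ge9$,
\begin{align}
H_k(\gamma)\le\gamma\log\frac{e(k-1)}{\gamma}\le\alpha_k\left(\frac{\log e}{2}+\frac{\log(2.2\sqrt k)}{2k}\right)\le0.88\,\alpha_k.
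\end{align}
The first inequality in \eqref{e_large} now follows from Theorem~\ref{thm_main}.

For the second, put $L_k:=\log\frac{k}{k-3}$.
Then $\beta_k>\alpha_k(1-\alpha_k/L_k)$, so it is enough to check that $k\sqrt{\alpha_k}\le\sqrt2\,L_k$.
For $k=9$ the left side is below $0.8264$ and the right side is above $0.8272$.
For $k\ge10$ we use $L_k\ge3/(k\ln2)$ together with $k^4\alpha_k\le10^4\alpha_{10}=36.288<18/(\ln2)^2$.
\end{proof}

\begin{rem}
The ratio of the bound \eqref{e_large} to $\alpha_k$ tends to 1, so a gap of order $k^2$ between the two sides of \eqref{e_fk} remains.
The method also needs two codewords to couple, that is, $j\ge2$.
It therefore says nothing about the trifference problem $k=3$.
\end{rem}

\begin{thebibliography}{MRRW77}

\bibitem[Aal90]{aaltonen}
Matti Aaltonen.
\newblock A new upper bound on nonbinary block codes.
\newblock {\em Discrete Mathematics}, 83, 1990.

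\bibitem[Ari94]{arikan}
Erdal Arikan.
\newblock An upper bound on the zero-error list-coding capacity.
\newblock {\em IEEE Transactions on Information Theory}, 40(4), 1994.

\bibitem[CD21]{cd}
Simone Costa and Marco Dalai.
\newblock New bounds for perfect $k$-hashing.
\newblock {\em Discrete Applied Mathematics}, 289, 2021.

\bibitem[Dal13]{dalai}
Marco Dalai.
\newblock Lower bounds on the probability of error for classical and classical-quantum channels.
\newblock {\em IEEE Transactions on Information Theory}, 59(12), 2013.

\bibitem[DCD22]{dcd}
Stefano Della~Fiore, Simone Costa, and Marco Dalai.
\newblock Improved bounds for $(b,k)$-hashing.
\newblock {\em IEEE Transactions on Information Theory}, 68(8), 2022.

\bibitem[DGR20]{dgr}
Marco Dalai, Venkatesan Guruswami, and Jaikumar Radhakrishnan.
\newblock An improved bound on the zero-error list-decoding capacity of the 4/3 channel.
\newblock {\em IEEE Transactions on Information Theory}, 66(2), 2020.

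\bibitem[Eli88]{elias}
Peter Elias.
\newblock Zero error capacity under list decoding.
\newblock {\em IEEE Transactions on Information Theory}, 34(5), 1988.

\bibitem[FK84]{fk}
Michael~L. Fredman and J\'anos Koml\'os.
\newblock On the size of separating systems and families of perfect hash functions.
\newblock {\em SIAM Journal on Algebraic and Discrete Methods}, 5(1), 1984.

\bibitem[Gil22]{gilmer}
Justin Gilmer.
\newblock A constant lower bound for the union-closed sets conjecture.
\newblock {\em arXiv preprint arXiv:2211.09055}, 2022.

\bibitem[GR22]{gr}
Venkatesan Guruswami and Andrii Riazanov.
\newblock Beating Fredman--Koml\'os for perfect $k$-hashing.
\newblock {\em Journal of Combinatorial Theory, Series A}, 188, 2022.

\bibitem[Han64]{hansel}
Georges Hansel.
\newblock Nombre minimal de contacts de fermeture n\'ecessaires pour r\'ealiser une fonction bool\'eenne sym\'etrique de $n$ variables.
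\newblock {\em Comptes Rendus de l'Acad\'emie des Sciences, Paris}, 258, 1964.

\bibitem[HW94]{hw}
Paul Hausladen and William~K. Wootters.
\newblock A `pretty good' measurement for distinguishing quantum states.
\newblock {\em Journal of Modern Optics}, 41(12), 1994.

\bibitem[KM88]{km}
J\'anos K\"orner and Katalin Marton.
\newblock New bounds for perfect hashing via information theory.
\newblock {\em European Journal of Combinatorics}, 9(6), 1988.

\bibitem[Lie73]{lieb}
Elliott~H. Lieb.
\newblock Convex trace functions and the Wigner--Yanase--Dyson conjecture.
\newblock {\em Advances in Mathematics}, 11(3), 1973.

\bibitem[Liu23]{liu}
Jingbo Liu.
\newblock Improving the lower bound for the union-closed sets conjecture via conditionally IID coupling.
\newblock {\em arXiv preprint}, June 2023.

\bibitem[LS26]{ls}
Shitao Li and Minjia Shi.
\newblock The probabilistic bound for perfect hashing is sharp only for binary alphabets.
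\newblock {\em arXiv preprint arXiv:2611.08230}, 2026.

\bibitem[MRRW77]{mrrw}
Robert~J. McEliece, Eugene~R. Rodemich, Howard Rumsey, and Lloyd~R. Welch.
\newblock New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities.
\newblock {\em IEEE Transactions on Information Theory}, 23(2), 1977.

\bibitem[Nil94]{nilli}
A.~Nilli.
\newblock Perfect hashing and probability.
\newblock {\em Combinatorics, Probability and Computing}, 3(3), 1994.

\bibitem[PW75]{pw}
Wies{\l}aw Pusz and Stanis{\l}aw~L. Woronowicz.
\newblock Functional calculus for sesquilinear forms and the purification map.
\newblock {\em Reports on Mathematical Physics}, 8(2), 1975.

\bibitem[RT12]{rt}
Prasad Raghavendra and Ning Tan.
\newblock Approximating CSPs with global cardinality constraints using SDP hierarchies.
\newblock In {\em ACM-SIAM Symposium on Discrete Algorithms}, 2012.

\bibitem[Win99]{winter}
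Andreas Winter.
\newblock Coding theorem and strong converse for quantum channels.
\newblock {\em IEEE Transactions on Information Theory}, 45(7), 1999.

\bibitem[XY23]{xy}
Chaoping Xing and Chen Yuan.
\newblock Beating the probabilistic lower bound on $q$-perfect hashing.
\newblock {\em Combinatorica}, 43, 2023.

\end{thebibliography}
\end{document}
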